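\documentclass[twocolumn,amsmath,amssymb,prl,aps]{revtex4}
\begin{document}

\title{Global attraction and nonlinear stability of parametrically driven dark solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that when the driving $h$ and damping $\gamma>0$ satisfy $h^2\ge1+\gamma^2$, every finite-energy solution of the parametrically driven defocusing nonlinear Schr\"odinger equation converges exponentially to a single kink or to the flat background. For $\frac19<h^2-\gamma^2<1$ we give an explicit basin of attraction. The kink is nonlinearly stable, uniformly in the damping, for all $h>\gamma\ge0$. At $h=\gamma>0$ it is nonlinearly unstable, although it has no unstable eigenvalues.
\end{abstract}

\maketitle

A medium pumped at twice its natural frequency can oscillate in either of two opposite phases, and domains of the two phases are separated by walls. Such walls occur in vibrated water channels \cite{water} and in optical parametric oscillators \cite{Trillo}. The envelope of the oscillation obeys the nonlinear Schr\"odinger equation
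\begin{equation}
i\psi_t+\tfrac12\psi_{xx}-|\psi|^2\psi+\psi=h\psi^*-i\gamma\psi .
\label{NLS}
\end{equation}
We take $h>0$ and $h\ge\gamma\ge0$, and put
\[
\sigma=\sqrt{h^2-\gamma^2},\quad A^2=1+\sigma,\quad \theta=-\tfrac12\arcsin\tfrac{\gamma}{h}.
\]
Writing $\psi=ie^{-i\theta}\phi$, $\phi=a+ib$ and $n=|\phi|^2-A^2$ turns eq.(\ref{NLS}) into
\begin{gather}
a_t=G,\qquad b_t=-F-2\gamma b,\label{sys}\\
F=-\tfrac12a_{xx}+na,\quad G=-\tfrac12b_{xx}+(n+2\sigma)b.\nonumber
\end{gather}
The flat backgrounds are $\phi=\pm A$. The kink, or N\'eel wall, is $\phi=w(x)\equiv A\tanh(Ax)$.

Barashenkov, Woodford and Zemlyanaya \cite{BWZ} proved that the linearisation about $w$ has no unstable eigenvalues for any $h\ge\gamma\ge0$, and found stable travelling walls numerically. The spectral gap and local asymptotic stability of the damped wall were studied by Promislow and Kutz \cite{PK}; see also \cite{PR}. For $\gamma=0$ and $h>\frac13$ the wall is a local minimum of the energy. For $h<\frac13$ it is a saddle, and the minimisers are the Bloch walls \cite{WB}. Travelling walls in bistable systems of this type have been constructed by constrained minimisation \cite{Alama}.

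All these results concern the neighbourhood of one wall. To our knowledge, large perturbations have been treated only by collective coordinates and simulations \cite{BWZ2}. These indicate that distant damped walls repel if $\sigma<\frac13$, bind if $\sigma$ is somewhat larger, and annihilate if it is larger still. Some lower bound on $\sigma$ is therefore to be expected in any global theorem. The purpose of this note is to prove such a theorem, and to decide for which $h$ and $\gamma$ the linear stability of \cite{BWZ} holds nonlinearly.

We write $\|\cdot\|$ and $\|\cdot\|_{\pm1}$ for the norms of $L^2(\mathbb R)$ and $H^{\pm1}(\mathbb R)$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Solutions lie in the kink sectors $\pm w+H^1$ or in the flat sectors $\pm A+H^1$. For $\sigma>0$ these are exactly the fields with finite energy
\[
E=\tfrac12\|\phi_x\|^2+U,\qquad U=\tfrac12\|n\|^2+2\sigma\|b\|^2 .
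\]
The wall has energy $E_N=\frac43A^3$, and the distance to its translates is $d(\phi)=\inf_z\|\phi-w(\cdot-z)\|_1$. We will prove three statements, of which the second is the main one.

(I) {\it Let $h>\gamma\ge0$. There are $\delta,C>0$, depending only on $\sigma$, such that $d(\phi(0))<\delta$ implies $d(\phi(t))\le C\,d(\phi(0))$ for all $t\ge0$. If $\gamma>0$, the solution converges exponentially in $H^1$ to a translate of $w$. If $\gamma=0$, $w$ belongs to a one-parameter family of orbitally stable walls; for $h\ne\frac13$ the other members have nonzero velocity.}

(II) {\it Let $\gamma>0$ and $h^2\ge1+\gamma^2$. Then every finite-energy solution converges exponentially in $H^1$, either to a wall $\pm w(x-z)$ or to $\pm A$, according to its sector. If $\frac13<\sigma<1$, the same is true in the kink sectors whenever
\begin{equation}
E(0)<E_*\equiv K+\frac{E_N^2}{4K},
\label{Estar}
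\end{equation}
and in the flat sectors whenever $E(0)<K$. Here}
\begin{multline}
K=\frac{(1+\sigma)^2}{\sqrt{2-2\sigma}}\arctan\sqrt{\frac{3\sigma-1}{2-2\sigma}}\\
+\tfrac{16}{3}\sigma^{3/2}-\left(3\sigma+\tfrac13\right)\sqrt{3\sigma-1}.
\label{K}
\end{multline}
The threshold $E_*$ exceeds $E_N$ on this whole interval and diverges like $\pi\sqrt{2/(1-\sigma)}$ as $\sigma\to1$.

(III) {\it Let $h=\gamma>0$. In each sector, a dense $G_\delta$ set of initial data gives $\sup_{t\ge0}(E+\|b\|^2)=\infty$. In particular, $d(\phi(t))$ is unbounded for some data arbitrarily close to $w$.}

The convergence in (I) at fixed $\gamma>0$ is included for completeness; the new points there are the uniformity in $\gamma$ and the undamped case. For $h=\gamma=0$, orbital stability in a different metric is known \cite{BGSS}. $\Box$

We start with the balance laws. Since $H^1$ is an algebra, the standard contraction argument gives a unique local solution in each sector, depending continuously on the data. All time derivatives below are computed for smooth solutions and extend to general ones by this continuity. The letters $c,C$ denote positive constants that may change from line to line.

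We have $\delta E/\delta a=2F$ and $\delta E/\delta b=2G$, and the momentum is $P=-2\langle a_x,b\rangle$. Eq.(\ref{sys}) gives
\begin{gather}
\dot E=-4\gamma Q,\qquad \dot P=-2\gamma P,\label{bal}\\
Q=\int\left[\tfrac12b_x^2+(|\phi|^2-1+\sigma)b^2\right]dx .\nonumber
\end{gather}
If $v$ is the difference between $\phi$ and the reference state of its sector, then $\frac{d}{dt}\|v\|^2\le C\|v\|(1+\|n\|+\|v\|)$ and $\dot E\le4\gamma A^2\|v\|^2$. Thus $E+\|v\|^2$ grows at most exponentially, and solutions exist for all $t\ge0$. The energy also bounds $\sup|\phi|$, because
\[
\left|\tfrac13|\phi|^3-A^2|\phi|+\tfrac23A^3\right|\le\int|n||\phi_x|\,dx\le E .
\]

We will need two consequences of one identity. Let $u\in H^1(0,\ell)$ and $u(0)=0$. Since $w_{xx}=2(w^2-A^2)w$, integration by parts gives
\begin{multline}
\int_0^\ell\left[\tfrac12u_x^2+(w^2-A^2)u^2\right]dx\\
=\frac12\int_0^\ell\Big(u_x-\frac{w_x}{w}u\Big)^2dx+\frac{w_xu^2}{2w}\Big|_{x=\ell}\ge0 .
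\label{Hardy}
\end{multline}
The first consequence is
\begin{equation}
\int_0^\ell\left[\tfrac12u_x^2+(3w^2-A^2)u^2\right]dx\ge c\int_0^\ell(u_x^2+u^2)\,dx ,
\label{coer}
\end{equation}
with $c$ independent of $\ell\le\infty$. Indeed, by (\ref{Hardy}) the left side is at least $2\int w^2u^2$. It is also at least $\frac12\int u_x^2-A^2\int u^2$. Splitting the interval at $x=1/(2A)$ gives $A^2\int u^2\le\frac18\int u_x^2+C\int w^2u^2$, and (\ref{coer}) follows from these three bounds.

For the second, note that $A^2-w^2=w_x$ and $\int w_x\,dx=2A$. Applying (\ref{Hardy}) to $b-b(0)$ on both half-lines, we find
\[
\tfrac12\|b_x\|^2\ge\int w_x\,[b-b(0)]^2dx\ge\int w_xb^2dx-\frac{\langle w_x,b\rangle^2}{2A}.
\]
Hence the form
\[
q_w(b)=\int\left[\tfrac12b_x^2+(w^2-A^2+2\sigma)b^2\right]dx+\frac{\langle w_x,b\rangle^2}{2A}
\]
is at least $2\sigma\|b\|^2$. For $\sigma>0$ it follows that $q_w(b)\ge c\|b\|_1^2$. This is a quantitative version of the constrained positivity found in \cite{BWZ}.

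Now let $\sigma>0$. In the spirit of the energy-momentum method \cite{GSS}, consider
\[
H=E+\frac{P^2}{8A}.
\]
If $d=d(\phi)$ is small, $a$ has a zero within $O(d)$ of the centre of the nearest wall. Translating this zero to the origin, we have $\phi=w+u+ib$ with $u(0)=0$ and $d\le\|u+ib\|_1\le Cd$. Expanding,
\begin{multline}
H-E_N=\int\left[\tfrac12u_x^2+(3w^2-A^2)u^2\right]dx\\
+q_w(b)+O(d^3).
\label{expand}
\end{multline}
By (\ref{coer}), there is a $d_0$ such that $cd^2\le H-E_N\le Cd^2$ for $d\le d_0$. Moreover $Q+P^2/(8A)=q_w(b)+O(d\|b\|_1^2)$. Reducing $d_0$ if necessary, we get from (\ref{bal})
\begin{equation}
\dot H=-4\gamma\Big(Q+\frac{P^2}{8A}\Big)\le-c\gamma\|b\|_1^2\qquad(d\le d_0).
\label{Hdot}
\end{equation}
So $H$ cannot increase while $d\le d_0$, and a solution with small $d(\phi(0))$ obeys $d(\phi(t))\le C\,d(\phi(0))<d_0$ for all time. All the constants depend on $\sigma$ alone. This is the stability claimed in (I).

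When $\gamma=0$, the functional $H_p=E+(P-p)^2/(8A)$ is conserved for every $p$. By (\ref{expand}), $w$ is a nondegenerate minimum of $H_0$ on the slice $a(0)=0$. The implicit function theorem continues it to a nondegenerate minimum $\phi_p$ of $H_p$ on this slice, for small $p$. Every nearby field can be translated into the slice, so $\phi_p$ is also an unconstrained local minimum. Thus $H_p-H_p(\phi_p)$ is locally comparable to the squared distance from the translates of $\phi_p$, and this orbit is stable.

The Euler--Lagrange equations for $\phi_p$ read $F=Vb_x$ and $G=-Va_x$, where $V=(p-P)/(4A)$. Hence $\phi_p(x-Vt)$ solves (\ref{sys}). If $V=0$, then $b$ lies in the kernel of $-\frac12\partial_x^2+n+2\sigma$. At $p=0$ this operator has the spectrum $\{\frac12(3h-1)\}\cup[2h,\infty)$, so for $h\neq\frac13$ it is invertible for all small $p$. In that case $V=0$ forces $b=0$, $P=0$ and $p=0$. This proves the undamped part of (I). $\Box$

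Turning to the damped case, we first establish a convergence criterion.

{\it Let $\gamma,\sigma>0$ and $\kappa\ge0$. If a solution satisfies
\begin{equation}
\frac{d}{dt}(E+\kappa P^2)\le-c\|b\|_1^2\qquad\text{for all }t\ge0,
\label{crit}
\end{equation}
then it converges exponentially in $H^1$ to $\pm A$ or to $\pm w(x-z)$.}

In view of (\ref{Hdot}), this will complete the proof of (I). The main task is to exclude chains of walls that drift apart forever. Such chains do exist for the solitons of the damped focusing Klein--Gordon equation \cite{CMY}.

Under (\ref{crit}) the energy is bounded, and so are $\sup|\phi|$, $\|\phi_x\|$, $\|n\|$ and $\|b\|_1$. Multiplication by $a$, $b$ or $n$ is then uniformly bounded on $H^1$. The quantity
\[
D^2=\|b\|_1^2+\|F\|_{-1}^2
\]
is bounded too, and (\ref{sys}) gives $\|a_t\|_{-1}\le C\|b\|_1$ and $\|b_t\|_{-1}\le CD$.

Eq.(\ref{crit}) controls only $b$. To control $F$ we add a cross term, as is done for damped wave equations \cite{HJ}. Let $f=(1-\partial_x^2)^{-1}b$ and $J=\langle f,F\rangle$, so that $|J|\le\|b\|\,\|F\|_{-1}\le D^2$. Then
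\begin{multline*}
\dot J=-\|F\|_{-1}^2-2\gamma J+2\langle abf,b_t\rangle\\
+\left\langle\left(-\tfrac12\partial_x^2+n+2a^2\right)f,\,a_t\right\rangle .
\end{multline*}
The $H^3$ norm of $f$ equals $\|b\|_1$, so the last two terms are at most $C\|b\|_1^2$. Hence $\dot J\le-\frac12\|F\|_{-1}^2+C\|b\|_1^2$. For a small fixed $\epsilon>0$, the functional $\Lambda=E+\kappa P^2+\epsilon J$ therefore satisfies
\begin{equation}
\dot\Lambda\le-cD^2 .
\label{Lam}
\end{equation}
Being bounded, $\Lambda$ decreases to a limit $\Lambda_\infty$, and $D(t_j)\to0$ along some sequence $t_j\to\infty$.

Next we need a static inequality for real fields $a$. Put $F_0=-\frac12a_{xx}+(a^2-A^2)a$.

{\it Given $M,\eta>0$, there is a $D_0>0$ such that $E(a)\le M$ and $\|F_0\|_{-1}\le D_0$ imply
\begin{equation}
-\eta\le E(a)-NE_N\le C_0\|F_0\|_{-1}^2
\label{static}
\end{equation}
for some integer $N\ge0$. The constant $C_0$ depends only on $A$.}

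This is related to the energy-dissipation estimates of Otto and Reznikoff \cite{OR}. What matters here is that the upper bound has no remainder depending on the distances between the walls.

It suffices to take a sequence $a_k$ with $E(a_k)\le M$ and $\|F_0(a_k)\|_{-1}\to0$, and to verify (\ref{static}) for large $k$ along a subsequence. For any points $x_k$, a subsequence of $a_k(x_k+\cdot)$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a finite-energy solution of $F_0=0$. By the first integral $a_x^2=(a^2-A^2)^2$, this limit is $\pm A$ or $\pm w(x-z)$.

Let $Z_k$ be a maximal set of zeros of $a_k$ with mutual distances at least $1$. No limit has two zeros, so these distances tend to infinity. Around each point of $Z_k$ the limit is $\pm w$, and by weak lower semicontinuity each point carries an energy of at least $E_N-o(1)$. The number of points is therefore bounded, and we may assume that it equals a fixed $N$. Then $E(a_k)\ge NE_N-o(1)$, which gives the left inequality in (\ref{static}).

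For the right inequality define
\[
w_k(x)=\pm w\big({\rm dist}(x,Z_k)\big).
\]
On each component of $\mathbb R\setminus Z_k$ we take the sign that $a_k$ has at distance $\ge1$ from $Z_k$; by maximality, $a_k$ has no zeros there. If $Z_k$ is empty, $w_k=\pm A$. Since $w_k$ consists of $2N$ half-walls, some of them truncated,
\begin{equation}
E(w_k)\le NE_N .
\label{trunc}
\end{equation}

The difference $u=a_k-w_k$ lies in $H^1$, vanishes on $Z_k$, and tends to zero uniformly. To see the last point, take any $x_k$ and pass to a subsequence. If ${\rm dist}(x_k,Z_k)\to\infty$, the limit of $a_k(x_k+\cdot)$ has no zero and is $\pm A$. If the distance stays bounded, the limit is a wall centred at the nearest point of $Z_k$. In either case $u(x_k)\to0$.

Expanding the energy about $a_k$ gives exactly
\begin{multline*}
E(w_k)=E(a_k)-2\langle F_0,u\rangle\\
+\int\left[\tfrac12u_x^2+(3a_k^2-A^2-2a_ku+\tfrac12u^2)u^2\right]dx .
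\end{multline*}
The coefficient of $u^2$ is $3w_k^2-A^2+o(1)$, uniformly in $x$. We apply (\ref{coer}) on each interval running from a point of $Z_k$ to an adjacent midpoint or to infinity. (For $N=0$ the coefficient is simply positive.) The integral is then at least $c\|u\|_1^2$, and so
\[
E(a_k)-E(w_k)\le2\|F_0\|_{-1}\|u\|_1-c\|u\|_1^2\le c^{-1}\|F_0\|_{-1}^2 .
\]
Together with (\ref{trunc}), this proves (\ref{static}).

We return to the solution $\phi(t)$. Here $\Lambda=E(a)+O(D^2)$ and $F_0=F-ab^2$, whence $\|F_0\|_{-1}\le CD$. By (\ref{static}), for each $\eta>0$ there is a $D_1>0$ such that
\begin{equation}
D\le D_1\ \Longrightarrow\ -\eta\le\Lambda-NE_N\le CD^2
\label{quant}
\end{equation}
for some integer $N=N(t)$, with $C$ independent of $\eta$. Taking $t=t_j$ and letting $\eta\to0$, we see that $\Lambda_\infty=N_\infty E_N$ for an integer $N_\infty$.

Now fix $\eta=E_N/4$ and take $D_1$ so small that $CD_1^2\le E_N/4$. Consider times so large that $\Lambda-\Lambda_\infty<E_N/2$. If $D\le D_1$, eq.(\ref{quant}) forces $N=N_\infty$, and so $\Lambda-\Lambda_\infty\le CD^2$. If $D>D_1$, the same bound is trivial with another $C$. By (\ref{Lam}), $\Lambda-\Lambda_\infty\le Ce^{-2\nu t}$ for some $\nu>0$, and $\int_t^\infty D^2dt'\le Ce^{-2\nu t}$. The Cauchy--Schwarz inequality on unit time intervals then gives
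\[
\int_t^\infty\|\phi_t\|_{-1}\,dt'\le C\int_t^\infty D\,dt'\le Ce^{-\nu t}.
\]

For $s>t$, the difference $v=\phi(s)-\phi(t)$ thus satisfies $\|v\|_{-1}\le Ce^{-\nu t}$, while $\|v_x\|\le C$. We have $\|v\|^2\le\|v\|_{-1}(\|v\|+\|v_x\|)$ and $\sup|v|^2\le\|v\|\,\|v_x\|$. Hence $\phi(t)$ converges exponentially, in $L^2$ and uniformly, to some $\phi_\infty$ in the same sector. Since $D(t_j)\to0$, this limit is real and solves $F_0=0$. It is therefore flat or a single wall.

Finally, let $v=\phi(t)-\phi_\infty$. As $\phi_\infty$ is a critical point of $E$, and $P^2+|J|\le C\|v\|$,
\begin{equation}
\Lambda-E(\phi_\infty)=\tfrac12\|v_x\|^2+O(\|v\|).
\label{last}
\end{equation}
Also $\langle F,{\rm Re}\,v\rangle=\frac12\|{\rm Re}\,v_x\|^2+O(\|v\|^2)$, so $D(t_j)\to0$ implies $\|v_x(t_j)\|\to0$. Thus $\Lambda_\infty=E(\phi_\infty)$, and (\ref{last}) shows that $\|v_x\|$ decays exponentially. The criterion is proved. $\Box$

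To obtain (II) we verify (\ref{crit}) with $\kappa=0$. Let $\lambda$ be the bottom of the spectrum of $-\frac12\partial_x^2+|\phi|^2$. Then
\begin{equation}
Q\ge(\lambda-1+\sigma)\|b\|^2,\qquad Q\ge\tfrac12\|b_x\|^2-\|b\|^2 .
\label{Qlow}
\end{equation}
It is therefore enough to keep $\lambda$ above $1-\sigma$ by a fixed margin. We bound $\lambda$ by a Keller-type inequality \cite{Keller} which takes account of the constraint $n\ge-A^2$. The use of a Riccati equation for such bounds is known \cite{BL}.

The essential spectrum is $[A^2,\infty)$. If $\lambda<A^2$, then $\lambda$ is a positive eigenvalue with an eigenfunction $\beta>0$. The function $y=-\beta_x/\beta$ satisfies
\[
y_x=-2n-r,\qquad r=Y^2-y^2,\quad Y^2=2(A^2-\lambda).
\]
Fix $0<Y'<Y$. For large $x$, $y_x$ is negative and bounded away from zero wherever $|y|\le Y'$. If $y\le Y'$ at some such $x$, then $y$ would eventually stay below $-Y'$, and $\beta$ would grow. Hence $y>Y'$ near $+\infty$, and similarly $y<-Y'$ near $-\infty$.

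Define a continuous nondecreasing function by
\[
g(r)=\begin{cases}0,&r\le0,\\ r/2,&0\le r\le A^2,\\ \tfrac12A^4/(2A^2-r),&A^2\le r<2A^2.\end{cases}
\]
For $n\ge-A^2$ we have $\frac12n^2\ge g(r)(-2n-r)$. In the middle range this says that $(n+r)^2\ge0$. In the last range it holds because $s^2/(2s-r)$ decreases on $r/2<s\le A^2$. Integrating over $x$ and letting $Y'\to Y$, we arrive at
\begin{equation}
U\ge\tfrac12\|n\|^2\ge{\cal K}(\lambda)\equiv\int_{-Y}^{Y}g(Y^2-y^2)\,dy .
\label{Keller}
\end{equation}
The function ${\cal K}$ is continuous and strictly decreasing. For $\lambda<A^2/2$ the integral is elementary: with $y_0^2=A^2-2\lambda$,
\[
{\cal K}=\frac{A^4}{\sqrt{2\lambda}}\arctan\frac{y_0}{\sqrt{2\lambda}}+\tfrac23Y^3-Y^2y_0+\tfrac13y_0^3 .
\]
In particular, ${\cal K}\to\infty$ as $\lambda\to0$, and ${\cal K}(1-\sigma)$ is the constant $K$ of eq.(\ref{K}).

Suppose $\sigma\ge1$, that is, $h^2\ge1+\gamma^2$. Then $Q\ge0$ for every field, and so $U\le E\le E(0)$. By (\ref{Keller}), $\lambda$ stays above a positive constant. Eq.(\ref{Qlow}) gives $Q\ge c\|b\|_1^2$, and the criterion applies to every solution.

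Suppose $\frac13<\sigma<1$. By (\ref{Qlow}) and (\ref{Keller}), $Q\ge c\|b\|_1^2$ on any set $U\le U_0$ with $U_0<K$. In the flat sectors we take $E(0)<U_0<K$. The set $E<U_0$ is then forward invariant, and the criterion applies.

In the kink sectors we can do better by a Bogomolnyi-type bound. The function $\Phi=A^2a-\frac13a^3-\frac12ab^2$ obeys
\[
n^2+4\sigma b^2-\Phi_a^2-\Phi_b^2=(3\sigma-1)b^2+\tfrac34b^4\ge0 .
\]
Across a kink $\Phi$ changes by $\pm E_N$. Hence $E_N\le\|\phi_x\|\sqrt{2U}$, which is to say
\begin{equation}
E\ge U+\frac{E_N^2}{4U}.
\label{Bog}
\end{equation}
The right side increases with $U$ for $U\ge E_N/2$. Since $g(r)\ge r/2$, we have $K\ge\frac{16}{3}\sigma^{3/2}>E_N/2$, and so $E_*>E_N$. If (\ref{Estar}) holds, choose $U_0\in(E_N/2,K)$ such that $E(0)<E_1\equiv U_0+E_N^2/(4U_0)$. By (\ref{Bog}), $E<E_1$ implies $U<U_0$. The set $E<E_1$ is therefore forward invariant, with $Q\ge c\|b\|_1^2$ on it. This completes the proof of (II). $\Box$

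It remains to consider $h=\gamma>0$, where $\sigma=0$ and $A=1$. Here the background is at a fold, and it was noted in \cite{BWZ2} that it cannot be regarded as stable. The question is whether perturbations of small $H^1$ norm can trigger the instability. They can, by a mechanism analogous to Fujita's for $u_t=u_{xx}+u^2$; we use the test-function method \cite{Fujita}.

For each $M$, the initial data with $\sup_t(E+\|b\|^2)>M$ form an open set. By Baire's theorem it suffices to show that this set is dense. Take any $\phi_0$ and any $\eta>0$. Let $\chi(x)=\chi_1(x/R)$, where $\chi_1$ is smooth and compactly supported, $0\le\chi_1\le1$ and $\|\chi_1\|=1$. Consider the data
\[
\phi(0)=(1-\eta R^{-1/2}\chi)\,\phi_0 .
\]
For all $R\ge1$, their $H^1$ distance from $\phi_0$ is at most $C\eta$. We assume that $E+\|b\|^2\le M$ for all $t\ge0$, and derive a contradiction for large $R$.

Let $m=-\int\chi n\,dx$ and $q=\int\chi ab\,dx$. Eq.(\ref{sys}) gives
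\begin{align*}
\dot m&=4\gamma\int\chi b^2dx-\int\chi_x(ab_x-ba_x)\,dx,\\
\dot q&=m-2\gamma q+\tfrac12\int\chi_x(bb_x-aa_x)\,dx\\
&\quad+\int\chi\left(\tfrac12b_x^2-\tfrac12a_x^2+2nb^2-n^2\right)dx .
\end{align*}
We have $\|\chi_x\|=O(R^{-1/2})$ and $q^2\le CR\int\chi b^2dx$. Therefore
\begin{equation}
\dot m\ge\frac{c\,q^2}{R}-\frac{C}{\sqrt R},\qquad \dot q\ge m-2\gamma q-C,
\label{ode}
\end{equation}
with constants independent of $R$ and $t$. Since $\int\chi|f|\,dx=o(\sqrt R)$ for any fixed $f\in L^2$, the initial values are $m(0)=(2\eta+o(1))\sqrt R$ and $q(0)=o(\sqrt R)$.

Let $R$ be large. The first inequality in (\ref{ode}) gives $m>\eta\sqrt R$ for $t\le1/\gamma$. As long as $m\ge\eta\sqrt R$, the second gives $q\ge\eta\sqrt R/(4\gamma)$ for $t\ge1/\gamma$. The first then bounds $\dot m$ below by a positive constant. So $m$ never returns to $\eta\sqrt R$, and in fact $m\to\infty$. This contradicts $|m|\le\sqrt R\,\|n\|\le\sqrt{2MR}$. Finally, $E+\|b\|^2$ is bounded wherever $d$ is bounded, and (III) follows. $\Box$

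In conclusion, for $h>0$ the N\'eel wall is nonlinearly stable precisely when $h>\gamma$. In the damped system with $h^2\ge1+\gamma^2$ its basin is the entire kink sector. Any number of walls then annihilate in pairs, and there are no finite-energy bound states, breathers, travelling waves or diverging chains.

This is exactly the range in which the energy is nonincreasing along all trajectories: for $\sigma<1$, $Q$ is negative on suitable fields that are small over a long interval. We do not claim that it is the full range of global attraction, and the numerical results of \cite{BWZ2} suggest that the true threshold is lower. The location of that threshold is left open, as is the stability of fast undamped walls.

\end{document}
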